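\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Sdot}{S^z}
\newcommand{\mcg}{\operatorname{MCG}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\hull}{\operatorname{Hull}}

\title{Purely Pseudo-Anosov Subgroups of Extensions of Multicurve Stabilizers are Convex Cocompact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

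\begin{abstract}
\noindent For an orientable hyperbolic surface $S$ of finite type, we prove that every finitely generated purely pseudo-Anosov subgroup of the $\pi_1(S)$-extension of a multicurve stabilizer is convex cocompact. This answers a question of Farb and Mosher inside these extensions, and it answers a question of Ryang for every monodromy group that does not contain two independent pseudo-Anosov elements. We also prove that these subgroups are separable in the mapping class group, which gives new cases of a question of Reid.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a connected orientable surface of finite type and negative Euler characteristic, other than the thrice-punctured sphere, and let $\Sdot$ be $S$ with a marked point $z$. Forgetting $z$ produces the Birman exact sequence
\[ 1 \to \pi_1(S) \to \mcg(S;z) \to \mcg(S) \to 1. \]
The preimage $E_H$ of a subgroup $H<\mcg(S)$ is the \emph{$\pi_1(S)$-extension} of $H$. It is both the fundamental group of a surface bundle with monodromy group $H$ and a group of mapping classes of $\Sdot$. This makes the groups $E_H$ a testing ground for questions about subgroups of mapping class groups.

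One of the best known of these questions concerns the \emph{convex cocompact} subgroups introduced by Farb and Mosher \cite{FM02}. For closed surfaces, these are the subgroups with Gromov hyperbolic extensions \cite{FM02,Ham}. A convex cocompact subgroup is finitely generated and \emph{purely pseudo-Anosov}, meaning that its elements of infinite order are all pseudo-Anosov. Farb and Mosher asked if the converse holds, already for free groups \cite[Question 1.5]{FM02}.

Inside $E_H$, the converse has been established for successively larger groups $H$. Kent, Leininger, and Schleimer proved it for trivial $H$ \cite{KLS09}. Dowdall, Kent, and Leininger proved it when $H$ is generated by a pseudo-Anosov element \cite{DKL14}, and Leininger and Russell completed the case of cyclic $H$ \cite{LR23}. Most recently, Ryang proved it for surface bundles over tori, that is, for abelian $H$, and asked for which $H$ it holds \cite[Section 1]{Rya}.

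We prove the converse for every reducible $H$. It is enough to consider the largest such groups, the stabilizers of multicurves.

\begin{thm}\label{thm:main}
Let $\alpha$ be a multicurve on $S$ and let $E_\alpha<\mcg(S;z)$ be the $\pi_1(S)$-extension of the stabilizer of $\alpha$. A subgroup $G<E_\alpha$ is convex cocompact if and only if it is finitely generated and purely pseudo-Anosov.
\end{thm}

Nothing is assumed about the image of $G$ in the stabilizer of $\alpha$. In fact every finitely generated subgroup of the stabilizer is the image of a convex cocompact subgroup of $E_\alpha$: multiply lifts of its generators on both sides by high powers of suitable pseudo-Anosov point pushes, and play ping-pong. The image can therefore be distorted or infinitely presented.

Together with the known cyclic case, Theorem \ref{thm:main} answers Ryang's question for all elementary subgroups of $\mcg(S)$.

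\begin{cor}\label{cor:elementary}
Suppose $H<\mcg(S)$ does not contain two independent pseudo-Anosov elements; for example, suppose $H$ is amenable or has infinite center. Then every finitely generated purely pseudo-Anosov subgroup of $E_H$ is convex cocompact.
\end{cor}

Our proof starts from the idea behind Russell's proof that $E_\alpha$ is hierarchically hyperbolic \cite{Rus}. When $\alpha$ is a single curve, the curves on $\Sdot$ that become $\alpha$ after forgetting $z$ span a tree $F$ in the curve graph. Russell shows that $F$ \emph{guides} the graph of curves whose images are equal to or disjoint from $\alpha$: each such curve determines a subtree of $F$, and these subtrees chain together along paths. We let $F$ guide the whole curve graph of $\Sdot$. If $G$ is not convex cocompact, this produces a compact set of bad geodesics in a quotient of a subtree of $F$. The new ingredient is a closing argument that extracts a reducible element of $G$ from a recurrent point of this set.

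The same tree also controls the profinite topology. Reid asked if convex cocompact subgroups are separable \cite[Question 3.5]{Rei06}. This is known for virtually cyclic subgroups \cite{LM07} and for a family of free groups studied by Hagen and Sisto \cite{HS}. We add all of the groups in Theorem \ref{thm:main}.

\begin{thm}\label{thm:separable}
Every finitely generated purely pseudo-Anosov subgroup of $E_\alpha$ is separable in $\mcg(S;z)$.
\end{thm}

\subsection{Earlier work on Farb and Mosher's question}

Bestvina, Bromberg, Kent, and Leininger proved that a finitely generated purely pseudo-Anosov subgroup is convex cocompact if it is undistorted \cite{BBKL20}. Without that hypothesis, affirmative answers are known inside certain right-angled Artin subgroups \cite{KMT17}, the genus two Goeritz group \cite{Tsh}, the genus two handlebody group \cite{CL}, and the extensions listed above.

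The closest argument to ours is that of Leininger and Russell \cite{LR23}. Adapting \cite{KLS09}, they reduce the case of a reducible cyclic $H$ to a bound on the intersections of subtrees of $F$. They obtain this bound by passing to a finitely generated subgroup of $G\cap\pi_1(S)$, to which an estimate from \cite{KLS09} applies. We use the same reduction and, in our last step, the same estimate. In between, they use the Nielsen--Thurston decomposition of the generator of $H$ and its effect on subsurface projections. A general reducible group has no such normal form, and we use recurrence and compactness in the space of measured laminations instead. Our proof of Theorem \ref{thm:main} does not depend on the results of \cite{LR23} or \cite{Rya} for reducible monodromy, so it also gives short proofs of them.

The invariance of $\alpha$ is essential to the argument. We make no claim about $E_H$ when $H$ contains two independent pseudo-Anosov elements.

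\subsection{Outline of the paper}

Section \ref{sec:background} states the facts we need about curves, laminations, and the action of $\mcg(S;z)$ on the circle, and Section \ref{sec:sketch} sketches the proof. In Section \ref{sec:guided}, we show that $F$ guides the curve graph and deduce a criterion for convex cocompactness. Section \ref{sec:closing} verifies this criterion and proves Theorem \ref{thm:main} and Corollary \ref{cor:elementary}. Section \ref{sec:separability} proves Theorem \ref{thm:separable}.

\section{Background and notation}\label{sec:background}

\subsection{Curves and mapping classes}

A \emph{curve} is an isotopy class of essential, non-peripheral simple closed curves. On $\Sdot$, the point $z$ is treated as a puncture. We call two curves \emph{disjoint} if they are distinct and can be realized disjointly. The \emph{curve graph} $\C(\Sdot)$ has a vertex for each curve on $\Sdot$ and an edge for each disjoint pair. It is connected by our assumptions on $S$. We write $\bar g\in\mcg(S)$ for the image of $g\in\mcg(S;z)$.

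We use the following characterization of convex cocompactness.

\begin{thm}[\cite{KL08,Ham}]\label{thm:cc}
A subgroup $G<\mcg(S;z)$ is convex cocompact if and only if it is finitely generated and an orbit map $G\to\C(\Sdot)$ is a quasi-isometric embedding.
\end{thm}

In particular, convex cocompactness passes to and from subgroups of finite index, and convex cocompact groups are purely pseudo-Anosov.

A non-empty set of curves \emph{fills} a subsurface, unique up to isotopy, in which we allow annular components. A larger set fills a larger subsurface, and strictly monotone chains of subsurfaces have bounded length. If some curve is disjoint from every curve in the set, then the boundary of the filled subsurface is a non-empty multicurve. A finite set of curves that fills $S$ has finite stabilizer in $\mcg(S)$; see \cite[Section 2.3]{FM12}.

\subsection{Lines and laminations}

Fix a complete hyperbolic metric of finite area on $S$, with universal cover $p\colon\HH\to S$, and realize curves on $S$ as geodesics. A \emph{line} is a complete geodesic in $\HH$. We topologize the set of lines by their endpoints in $\partial\HH$. Two lines \emph{cross} if their endpoints link, which is an open condition.

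Let $\ML$ be the space of compactly supported measured geodesic laminations on $S$. It contains the curves, each with weight one. A \emph{leaf} of $\lambda\in\ML$ is a line that projects into the support of $\lambda$. The leaves of a curve are also called its \emph{lifts}. A line \emph{crosses $\lambda$} if it crosses a leaf of $\lambda$, and otherwise it \emph{misses} $\lambda$. The following facts are standard; see \cite{Thu79,CB88}.

\begin{enumerate}[(L1)]
\item The length $\len(\cdot)$ and intersection number $i(\cdot,\cdot)$ are continuous and homogeneous, and $i$ is $\mcg(S)$-invariant. For each $C$, the laminations of length at most $C$ form a compact set that contains finitely many curves.
\item If $\lambda_m\to\lambda$, then every leaf of $\lambda$ is a limit of leaves of the $\lambda_m$. Hence, if $\ell_m$ misses $\lambda_m$ and $\ell_m\to\ell$, then $\ell$ misses $\lambda$.
\item Each $\lambda\neq0$ is a finite disjoint union of minimal laminations. A minimal lamination $\mu$ that is not a closed geodesic lies in a \emph{supporting subsurface} $Y$. This is a complementary component of a possibly empty geodesic multicurve. The lamination $\mu$ crosses every closed geodesic in $Y$, and every geodesic arc with interior in $Y$ and endpoints on $\partial Y$.
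\item Call $\lambda$ \emph{filling} if it is minimal with supporting subsurface $S$. If $\lambda$ is filling, $\mu\neq0$, and $i(\lambda,\mu)=0$, then $\lambda$ and $\mu$ have the same support.
\end{enumerate}

\begin{lem}\label{lem:boundary_curve}
Suppose the line $\ell$ misses a lamination $\mu\neq0$ that is not filling. Then there is a curve $\beta$ so that $\ell$ crosses at most two lifts of $\beta$. If $\alpha$ is a curve with $i(\mu,\alpha)=0$, then we can choose $\beta$ with $i(\beta,\alpha)=0$.
\end{lem}

\begin{proof}
Let $\mu_0$ be a minimal component of $\mu$. By (L4), $\mu_0$ is not filling. If $\mu_0$ is a closed geodesic, let $\beta$ be this geodesic. Otherwise, let $\beta$ be a component of $\partial Y$, where $Y$ is the supporting subsurface of $\mu_0$.

In the second case, suppose $\ell$ crosses $p^{-1}(\partial Y)$ three times, and consider three consecutive crossings. A component of $p^{-1}(Y)$ lies on at least one side of the middle crossing. Thus one of the two segments between these crossings projects to a geodesic arc with interior in $Y$ and endpoints on $\partial Y$. This arc crosses $\mu_0$ by (L3), a contradiction. Likewise, a curve that crosses $\partial Y$ contains such an arc, so $i(\mu,\alpha)=0$ implies $i(\beta,\alpha)=0$.
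\end{proof}

\subsection{Curves on $\Sdot$ as regions of the plane}

Fix $\tilde z\in p^{-1}(z)$. Each $g\in\mcg(S;z)$ has a representative whose lift fixing $\tilde z$ extends to $\partial\HH$. This defines an action of $\mcg(S;z)$ on $\partial\HH$ that restricts to the deck action on $\pi_1(S)$; see \cite[Section 2.1]{LR23}. Through endpoints, $\mcg(S;z)$ then acts on the space of lines by homeomorphisms that preserve crossing. The element $g$ takes the leaves of $\lambda$ to the leaves of $\bar g\lambda$.

For a curve $b$ on $\Sdot$, let $\Lambda_b\subseteq\partial\HH$ be the limit set of the stabilizer of $b$ in $\pi_1(S)$. Since $\pi_1(S)$ is normal,
\[ \Lambda_{gb}=g\Lambda_b \quad\text{for all } g\in\mcg(S;z). \]
We say $b$ \emph{survives} if forgetting $z$ turns it into a curve $\Pi(b)$ on $S$. In this case, let $R(b)\subseteq\HH$ be the convex hull of $\Lambda_b$. If $b$ does not survive, then it bounds a disk containing $z$ and one puncture, and $\Lambda_b$ is a single parabolic point. We then let $R(b)$ be the horoball at this point from a fixed $\pi_1(S)$-invariant family of horoballs that avoid the lifts of all curves.

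A \emph{region} of a multicurve $\beta$ on $S$ is the closure of a component of $\HH-p^{-1}(\beta)$. The next statement collects Corollary 3.6, Theorem 4.1, and Theorem 7.1 of \cite{KLS09}.

\begin{thm}[\cite{KLS09}]\label{thm:regions}\
\begin{enumerate}
\item\label{item:tree} For each curve $\beta$ on $S$, the map $b\mapsto R(b)$ is a bijection from $\Pi^{-1}(\beta)$ to the set of regions of $\beta$. Two curves in $\Pi^{-1}(\beta)$ are disjoint exactly when their regions share a boundary line. Hence $\Pi^{-1}(\beta)$ spans a copy of the tree dual to $p^{-1}(\beta)$.
\item\label{item:meet} If $b$ and $b'$ are disjoint curves on $\Sdot$, then $R(b)\cap R(b')\neq\emptyset$.
\item\label{item:disjoint} If $b$ and $b'$ survive, $\Pi(b)$ and $\Pi(b')$ are disjoint, and the interiors of $R(b)$ and $R(b')$ meet, then $b$ and $b'$ are disjoint.
\end{enumerate}
\end{thm}

To see item \ref{item:disjoint} from \cite{KLS09}, note that $R(b)\cap R(b')$ is a region of the multicurve $\Pi(b)\cup\Pi(b')$. It corresponds to a pair of disjoint curves lying over $\Pi(b)$ and $\Pi(b')$ whose regions contain it. By item \ref{item:tree}, these curves are $b$ and $b'$.

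We need one more result from the same paper.

\begin{thm}[{\cite[Corollary 5.2]{KLS09}}]\label{thm:KLS_bound}
Let $K<\pi_1(S)$ be non-trivial, finitely generated, and purely pseudo-Anosov, and let $\hull(K)$ be the convex hull of its limit set. There is $D$ so that for every surviving curve $b$, the intersection of $R(b)$ with the $1$-neighborhood of $\hull(K)$ has diameter at most $D$.
\end{thm}

\section{A sketch of the proof}\label{sec:sketch}

After passing to a subgroup of finite index, $\alpha$ is a single curve and $G$ is torsion-free. The vertices of the tree $F$ spanned by $\Pi^{-1}(\alpha)$ are curves, so $G$ acts freely on $F$. Thus $G$ is quasi-isometric to a locally finite subtree $T\subseteq F$. Every curve $b$ on $\Sdot$ casts a shadow on $F$, made of the regions of $\alpha$ that meet $R(b)$. If all shadows meet $T$ in sets of uniformly bounded diameter, then $T$ is undistorted in $\C(\Sdot)$ and we are done.

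Otherwise, a limit of longer and longer shadows gives a bi-infinite geodesic in $T$ whose corresponding line $\ell\subseteq\HH$ misses a lamination $\lambda$. Such geodesics form a subshift, so we can choose one that is uniformly recurrent in $G\backslash T$. Each return to a long central segment is recorded by an element $g_n\in G$.

We then compare the laminations $\bar g_n^{-1}\lambda$. They all have the same intersection number with $\alpha$. If their lengths were unbounded, they would accumulate projectively on a lamination that does not intersect $\alpha$ and that $\ell$ misses. We rule this out by showing that the curves along a recurrent ray of $T$ fill $\Sdot$.

The laminations $\bar g_n^{-1}\lambda$ therefore stay in a compact set. If $\lambda$ is not filling, we can replace it by a curve, and the pigeonhole principle yields a reducible element of $G$. If $\lambda$ is filling, then $\lambda$ and $\alpha$ together determine $\bar g_n$ up to finitely many choices. The line $\ell$ then ends in the limit set of a finitely generated subgroup of $G\cap\pi_1(S)$, which contradicts Theorem \ref{thm:KLS_bound}.

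\section{Guiding the curve graph by a tree}\label{sec:guided}

The following is a variant of the tree guided graphs of \cite[Section 4]{Rus}. There, the subtree attached to a vertex outside the tree is made of its neighbors, which forces the graph to be a quasi-tree. We allow a vertex to be far from its subtree.

\begin{defn}
Let $X$ be a connected graph and let $F\subseteq X$ be a subgraph that is a tree. A \emph{system of shadows} assigns a non-empty subtree $L(x)\subseteq F$ to each vertex $x$ of $X$ so that
\begin{enumerate}
\item $x\in L(x)$ whenever $x\in F$;
\item $L(x)\cap L(y)\neq\emptyset$ whenever $x$ and $y$ are adjacent.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:shadows}
Let $L$ be a system of shadows and let $T\subseteq F$ be a subtree. If $\diam_F(L(x)\cap T)\leq D$ for every vertex $x$ of $X$, then
\[ d_X(v,w)\leq d_F(v,w)\leq 2D\,d_X(v,w) \]
for all vertices $v,w$ of $T$.
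\end{lem}

\begin{proof}
The first inequality holds because $F$ is a subgraph. For the second, let $v=x_0,\dots,x_n=w$ be a geodesic in $X$ with $n\geq1$. The union of the $L(x_j)$ is connected and contains $v$ and $w$. It therefore contains the $F$-geodesic from $v$ to $w$, which lies in $T$. Each $L(x_j)$ contains at most $D$ edges of this geodesic, so $d_F(v,w)\leq D(n+1)\leq2Dn$.
\end{proof}

From now on, $\alpha$ is a single curve and $F\subseteq\C(\Sdot)$ is the tree spanned by $\Pi^{-1}(\alpha)$. An edge $e$ of $F$ with vertices $v,w$ corresponds to the lift $\tilde\alpha_e=R(v)\cap R(w)$ of $\alpha$. The endpoints of $\tilde\alpha_e$ are $\Lambda_v\cap\Lambda_w$, so $g\tilde\alpha_e=\tilde\alpha_{ge}$ for all $g\in E_\alpha$. We say that a line \emph{crosses $e$} if it crosses $\tilde\alpha_e$.

For a curve $b$ on $\Sdot$, let $L(b)\subseteq F$ be spanned by the vertices $v$ with $R(v)\cap R(b)\neq\emptyset$.

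\begin{lem}\label{lem:curve_shadows}
The sets $L(b)$ form a system of shadows for $\C(\Sdot)$. If $L(b)$ contains a geodesic with consecutive edges $e_{-r-1},\dots,e_{r+1}$, then $b$ survives and some line with both endpoints in $\Lambda_b$ crosses $e_{-r},\dots,e_r$.
\end{lem}

\begin{proof}
The regions of $\alpha$ cover $\HH$ and $R(b)$ is connected, so $L(b)$ is a non-empty subtree. Clearly $v\in L(v)$ for $v\in F$. If $b$ and $b'$ are disjoint, then $R(b)\cap R(b')$ contains a point by Theorem \ref{thm:regions}, and a region of $\alpha$ containing this point gives a vertex of $L(b)\cap L(b')$.

In the second statement, $R(b)$ meets the open half-plane beyond $\tilde\alpha_{e_r}$ and the open half-plane beyond $\tilde\alpha_{e_{-r}}$. Thus $R(b)$ meets $p^{-1}(\alpha)$ and is not one of our horoballs. Since $R(b)$ is the convex hull of $\Lambda_b$, the open arc at infinity of each of these half-planes contains a point of $\Lambda_b$. The line joining two such points crosses $e_{-r},\dots,e_r$.
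\end{proof}

\begin{defn}
A line is \emph{non-filling} if it is a limit of lines $\ell_m$, where $\ell_m$ has both endpoints in $\Lambda_{b_m}$ for some surviving curve $b_m$.
\end{defn}

The set of non-filling lines is closed and $\mcg(S;z)$-invariant. The line $\ell_m$ above lies in $R(b_m)$, so it misses $\Pi(b_m)$. Scaling the curves $\Pi(b_m)$ to have length one and applying (L1) and (L2), we obtain the following.

\begin{lem}\label{lem:misses}
Every non-filling line misses some non-zero $\lambda\in\ML$. \qed
\end{lem}

We write a bi-infinite geodesic of $F$ as a sequence $\omega=(e_k)_{k\in\Z}$ of oriented edges.

\begin{lem}\label{lem:lines}
There is a unique line $\ell(\omega)$ that crosses every $e_k$. Moreover:
\begin{enumerate}
\item\label{item:converge} If $\ell_m$ crosses $e_{-r_m}$ and $e_{r_m}$, and $r_m\to\infty$, then $\ell_m\to\ell(\omega)$.
\item\label{item:endpoint} As $k\to\infty$, the lines $\tilde\alpha_{e_k}$ shrink to an endpoint $\omega^+$ of $\ell(\omega)$. Every line with endpoint $\omega^+$ crosses $e_k$ for all large $k$.
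\end{enumerate}
\end{lem}

\begin{proof}
Let $I_k\subseteq\partial\HH$ be the closed arc cut off by $\tilde\alpha_{e_k}$ on the side toward which $e_k$ points. Distinct lifts of $\alpha$ have no common endpoint, so $I_{k+1}$ lies in the interior of $I_k$. The lifts of $\alpha$ are locally finite in $\HH$, so $\bigcap_k I_k$ is a single point $\omega^+$. Reversing $\omega$ gives a point $\omega^-$ in the same way. The line $\ell(\omega)$ from $\omega^-$ to $\omega^+$ has all of the stated properties.
\end{proof}

By uniqueness, $\ell(g\omega)=g\ell(\omega)$ for $g\in E_\alpha$. By item \ref{item:converge}, $\ell(\omega)$ depends continuously on $\omega$.

Suppose a finitely generated group $G<E_\alpha$ acts freely on $F$. A \emph{core} for $G$ is a $G$-invariant subtree $T\subseteq F$ with $G\backslash T$ finite. Any finite set of vertices lies in a core: take a finite subtree containing these vertices and their translates by the generators, and form the union of its $G$-translates. Since the action is free, cores are locally finite and orbit maps $G\to T$ are quasi-isometries.

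\begin{prop}\label{prop:criterion}
Let $G<E_\alpha$ be finitely generated and act freely on $F$, with core $T$. If $G$ is not convex cocompact, then $T$ contains a bi-infinite geodesic $\omega$ for which $\ell(\omega)$ is non-filling.
\end{prop}

\begin{proof}
By Theorem \ref{thm:cc} and Lemma \ref{lem:shadows}, the diameters of the subtrees $L(b)\cap T$ are unbounded. Lemma \ref{lem:curve_shadows} then provides, for each $m$, a geodesic $e^m_{-m},\dots,e^m_m$ in $T$ and a non-filling line $\ell_m$ that crosses all of its edges. Translating both by an element of $G$ preserves these properties. After passing to a subsequence, we can thus assume that $e_0^m$ does not depend on $m$. Since $T$ is locally finite, a further subsequence of these geodesics converges to a bi-infinite geodesic $\omega$ in $T$. Lemma \ref{lem:lines} gives $\ell_m\to\ell(\omega)$, so $\ell(\omega)$ is non-filling.
\end{proof}

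\section{A closing argument}\label{sec:closing}

Throughout this section, $G<E_\alpha$ is finitely generated, torsion-free, and purely pseudo-Anosov. No non-trivial element of $G$ preserves a multicurve on $\Sdot$, so $G$ acts freely on $F$. Fix a core $T$.

\begin{thm}\label{thm:closing}
If $\omega$ is a bi-infinite geodesic in $T$, then $\ell(\omega)$ is not a non-filling line.
\end{thm}

We suppose that such a non-filling line exists, and reach a contradiction in Section \ref{sec:filling}.

\subsection{A recurrent geodesic}

Given a bi-infinite geodesic $\omega=(e_k)$ in $T$ and $r\geq1$, define the set of \emph{return times}
\[ J_r=\{n\geq2r : \text{there is } g_n\in G \text{ with } g_ne_k=e_{n+k} \text{ for all } |k|\leq r\}. \]
We have $J_{r+1}\subseteq J_r$. Since $G$ acts freely, $g_n$ is determined by the equation $g_ne_0=e_n$. In particular, $g_n$ does not depend on $r$, it is non-trivial, and distinct return times give distinct elements.

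\begin{lem}\label{lem:recurrent}
We can choose $\omega$ so that $\ell(\omega)$ is non-filling and each $J_r$ is infinite with bounded gaps.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the finite set of oriented edges of $G\backslash T$. By unique path lifting, projection identifies the $G$-orbits of bi-infinite geodesics in $T$ with the non-backtracking paths in $\mathcal E^{\Z}$. Let $\Omega\subseteq\mathcal E^\Z$ be the image of the geodesics whose lines are non-filling. This set is non-empty by assumption, and it is shift-invariant. It is also closed, because $\ell$ is continuous and equivariant and the non-filling lines form a closed invariant set.

By Birkhoff's recurrence theorem \cite[Chapter 1]{Fur81}, $\Omega$ contains a sequence in which every finite block recurs with bounded gaps. Let $\omega$ be a lift of this sequence. If the block in positions $-r,\dots,r$ recurs in positions $n-r,\dots,n+r$, then the two corresponding segments of $\omega$ differ by an element of $G$.
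\end{proof}

Fix such an $\omega$ and set $\ell=\ell(\omega)$. Let $v_k$ be the terminal vertex of $e_k$.

\subsection{Laminations that do not intersect $\alpha$}

We first treat the curves that belong to the quasi-tree of \cite{Rus}.

\begin{lem}\label{lem:disjoint_case}
The line $\ell$ crosses every non-zero $\mu\in\ML$ with $i(\mu,\alpha)=0$.
\end{lem}

\begin{proof}
Suppose $\ell$ misses such a $\mu$. Then $\mu$ is not filling, so Lemma \ref{lem:boundary_curve} gives a curve $\beta$ with $i(\beta,\alpha)=0$ so that $\ell$ crosses only finitely many lifts of $\beta$. Since $\ell$ crosses infinitely many lifts of $\alpha$, the curve $\beta$ is disjoint from $\alpha$ and $\ell$ is not a lift of $\beta$.

A ray of $\ell$ ending at $\omega^+$ therefore lies in the interior of a region $R(b)$ of $\beta$. For some $k_0\geq 0$, this ray passes through the interior of $R(v_k)$ for all $k\geq k_0$. By item \ref{item:disjoint} of Theorem \ref{thm:regions}, $b$ is disjoint from all of these curves $v_k$.

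Let $Y\subseteq\Sdot$ be the subsurface filled by $\{v_k:k\geq k_0\}$. Then $\partial Y$ is a non-empty multicurve. Since chains of subsurfaces have bounded length, $Y$ is already filled by $v_{k_0},\dots,v_{k_1}$ for some $k_1$. Choose $r>k_1$ and $n\in J_r$. The subsurface $g_nY$ is filled by $v_{n+k_0},\dots,v_{n+k_1}$, so $g_nY\subseteq Y$. If this inclusion were strict, the powers of $g_n$ would give an infinite strictly decreasing chain. Hence $g_nY=Y$, and the non-trivial element $g_n$ preserves $\partial Y$. This is a contradiction.
\end{proof}

\subsection{Pulling back a missed lamination}

The next lemma is the heart of the argument.

\begin{lem}\label{lem:compact}
Let $\ell'$ be a line with endpoint $\omega^+$ that misses a non-zero $\lambda\in\ML$. For all sufficiently large $r$:
\begin{enumerate}
\item\label{item:window} if $n\in J_r$, then $g_n^{-1}\ell'$ crosses $e_{-r},\dots,e_r$;
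\item\label{item:bounded} the laminations $\bar g_n^{-1}\lambda$, for $n\in J_r$, have bounded length.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:lines}, there is $k_0$ so that $\ell'$ crosses $e_k$ for all $k\geq k_0$. Suppose $r\geq k_0$, $n\in J_r$, and $|k|\leq r$. Then $n+k\geq r\geq k_0$, so $\ell'$ crosses $e_{n+k}=g_ne_k$. This proves item \ref{item:window}.

Since the sets $J_r$ are nested, it suffices to prove item \ref{item:bounded} for a single $r$. Suppose it fails for every $r$. Then we can choose $n(r)\in J_r$ so that $\lambda_r=\bar g_{n(r)}^{-1}\lambda$ has length at least $r$. Along a subsequence, $\lambda_r/\len(\lambda_r)$ converges to some $\mu\in\ML$ of length one. Each $\bar g_n$ fixes $\alpha$, so
\[ i(\mu,\alpha)=\lim\frac{i(\lambda_r,\alpha)}{\len(\lambda_r)}=\lim\frac{i(\lambda,\alpha)}{\len(\lambda_r)}=0. \]
On the other hand, the line $g_{n(r)}^{-1}\ell'$ misses $\lambda_r$, and these lines converge to $\ell$ by item \ref{item:window} and Lemma \ref{lem:lines}. By (L2), $\ell$ misses $\mu$. This contradicts Lemma \ref{lem:disjoint_case}.
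\end{proof}

We can now remove the restriction on the curve $\beta$ in the proof of Lemma \ref{lem:disjoint_case}.

\begin{lem}\label{lem:curve_case}
The line $\ell$ crosses infinitely many lifts of every curve $\beta$ on $S$.
\end{lem}

\begin{proof}
If not, then a ray of $\ell$ ending at $\omega^+$ lies in a region $R(b)$ of $\beta$, and so $\omega^+\in\Lambda_b$. Let $\ell'$ join another point of $\Lambda_b$ to $\omega^+$. This line lies in $R(b)$ and hence misses $\beta$. Fix $r$ as in Lemma \ref{lem:compact}, applied to $\ell'$ and $\beta$.

For $n\in J_r$, the curves $\Pi(g_n^{-1}b)=\bar g_n^{-1}\beta$ have bounded length, so they take finitely many values. The line $g_n^{-1}\ell'$ has its endpoints in $\Lambda_{g_n^{-1}b}$, so it lies in the region $R(g_n^{-1}b)$. It also crosses $e_0$ and $e_1$.

The lines that cross both $e_0$ and $e_1$ have their two endpoints in two fixed disjoint closed arcs of $\partial\HH$. They therefore all meet a fixed compact set $B\subseteq\HH$. Each curve on $S$ has only finitely many regions that meet $B$. Thus the regions $R(g_n^{-1}b)$ take finitely many values, and by item \ref{item:tree} of Theorem \ref{thm:regions}, so do the curves $g_n^{-1}b$.

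Since $J_r$ is infinite, there are distinct $m,n\in J_r$ with $g_m^{-1}b=g_n^{-1}b$. The non-trivial element $g_mg_n^{-1}\in G$ then fixes $b$, a contradiction.
\end{proof}

\subsection{Filling laminations}\label{sec:filling}

By Lemma \ref{lem:misses}, $\ell$ misses a non-zero lamination $\lambda$. Lemmas \ref{lem:boundary_curve} and \ref{lem:curve_case} force $\lambda$ to be filling. Fix $r$ as in Lemma \ref{lem:compact}, applied to $\ell$ and $\lambda$.

\begin{lem}\label{lem:finite_images}
The set $\{\bar g_n:n\in J_r\}\subseteq\mcg(S)$ is finite.
\end{lem}

\begin{proof}
If $\mu\neq0$ and $i(\lambda,\mu)=0$, then $\mu$ has the same support as $\lambda$ by (L4), so $i(\alpha,\mu)>0$. Hence $i(\lambda,\cdot)+i(\alpha,\cdot)$ is positive on the compact set of laminations of length one. By homogeneity, there is $C$ with
\[ \len(\mu)\leq C\bigl(i(\lambda,\mu)+i(\alpha,\mu)\bigr)\quad\text{for all }\mu\in\ML. \]
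Let $\delta$ be a curve on $S$. Taking $\mu=\bar g_n\delta$ and using $\bar g_n\alpha=\alpha$, we get
\[ \len(\bar g_n\delta)\leq C\bigl(i(\bar g_n^{-1}\lambda,\delta)+i(\alpha,\delta)\bigr). \]
The right side is bounded over $n\in J_r$, because the laminations $\bar g_n^{-1}\lambda$ lie in a compact set. Thus $\bar g_n\delta$ takes finitely many values. Now let $\delta$ range over a finite set of curves that fills $S$. The image of this set under $\bar g_n$ takes finitely many values and its stabilizer is finite, which proves the lemma.
\end{proof}

\begin{lem}\label{lem:limit_set}
The point $\omega^+$ lies in the limit set of a finitely generated subgroup $K<G\cap\pi_1(S)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:finite_images}, there is a finite set $A\subseteq G$ so that for each $n\in J_r$ we can write
\[ g_n=x_na_n \quad\text{with } x_n\in G\cap\pi_1(S) \text{ and } a_n\in A. \]
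Let $n'$ denote the successor of $n$ in $J_r$. The element $g_n^{-1}g_{n'}$ moves the midpoint of $e_0$ a distance $n'-n$ in $T$, and this is bounded by Lemma \ref{lem:recurrent}. Since $T$ is locally finite and the action is free, $g_n^{-1}g_{n'}$ takes finitely many values. The same is then true of
\[ x_n^{-1}x_{n'}=a_n\,(g_n^{-1}g_{n'})\,a_{n'}^{-1}. \]
Hence the group $K$ generated by all of the $x_n$ is finitely generated.

Choose $a\in A$ so that $a_n=a$ for infinitely many $n$, and choose a point $y\in\tilde\alpha_{ae_0}$. For these $n$, the deck transformation $x_n$ takes $\tilde\alpha_{ae_0}$ to $\tilde\alpha_{e_n}$. By Lemma \ref{lem:lines}, $x_ny\to\omega^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closing}]
The group $K$ from Lemma \ref{lem:limit_set} is non-trivial and purely pseudo-Anosov. Let $D$ be its constant from Theorem \ref{thm:KLS_bound}. A parabolic element of $\pi_1(S)$ fixes a vertex of $F$, so $K$ contains none, and its limit set has at least two points. Thus $\hull(K)$ contains a line with endpoint $\omega^+$. It follows that a ray of $\ell$ lies in the $\frac12$-neighborhood of $\hull(K)$. Choose a segment $\sigma$ of length $D+1$ in this ray.

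Since $\ell$ is non-filling, it is a limit of lines $\ell_m\subseteq R(b_m)$ with $b_m$ surviving. For large $m$, the line $\ell_m$ contains a segment of length greater than $D$ in the $\frac12$-neighborhood of $\sigma$. This segment lies in both $R(b_m)$ and the $1$-neighborhood of $\hull(K)$, contradicting Theorem \ref{thm:KLS_bound}.
\end{proof}

\subsection{$G$ is convex cocompact}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Convex cocompact groups are finitely generated and purely pseudo-Anosov. Conversely, let $\alpha$ be a multicurve and let $G<E_\alpha$ be finitely generated and purely pseudo-Anosov. The group $\mcg(S;z)$ is virtually torsion-free, so $G$ has a torsion-free subgroup $G_0$ of finite index whose image in $\mcg(S)$ fixes a component $\alpha_0$ of $\alpha$. Proposition \ref{prop:criterion} and Theorem \ref{thm:closing}, applied to $G_0<E_{\alpha_0}$, show that $G_0$ is convex cocompact. Hence so is $G$.
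\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:elementary}]
A subgroup of $\mcg(S)$ without two independent pseudo-Anosov elements is finite, preserves a multicurve, or has a subgroup of finite index generated by a pseudo-Anosov element $f$ \cite{MP89,Iva92}. Let $G<E_H$ be finitely generated and purely pseudo-Anosov. In the first two cases, a subgroup of finite index in $G$ lies in some $E_\alpha$, and Theorem \ref{thm:main} applies. In the last case, a subgroup of finite index in $G$ lies in $E_{\langle f\rangle}$. Every finitely generated purely pseudo-Anosov subgroup of $E_{\langle f\rangle}$ is convex cocompact by \cite{DKL14}, as stated in \cite[Theorem 1.3]{LR23}.
\end{proof}

\section{Separability}\label{sec:separability}

A subgroup $G$ of a group $\Gamma$ is \emph{separable} if for each $g\in\Gamma-G$ there is a normal subgroup $N$ of finite index with $g\notin GN$. Equivalently, $G$ is closed in the profinite topology. We use three known results.

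\begin{enumerate}[(S1)]
\item Finitely generated subgroups of $\pi_1(S)$, and of finitely generated virtually free groups, are separable \cite{Hal49,Sco78}.
\item Multicurve stabilizers are separable in $\mcg(S)$ \cite[Theorem 1.5]{LM07}. Hence $E_\alpha$ is separable in $\mcg(S;z)$.
\item Suppose a homeomorphism of an orientable hyperbolic surface of finite type preserves a multicurve and acts trivially on first homology with $\Z/3$ coefficients. Then it preserves each component of the multicurve together with its orientation \cite[Theorem 1.2]{Iva92}.
\end{enumerate}

We again let $\alpha$ be a single curve with tree $F$. For a characteristic subgroup $U<\pi_1(S)$ of finite index, $E_\alpha$ acts on the finite graph $\Theta_U=U\backslash F$. Let $M_U<E_\alpha$ be the kernel of the action on its oriented edges. Then $U<M_U$ and $M_U\backslash F=\Theta_U$. Let $N_U<\mcg(S;z)$ be the kernel of the conjugation action on $H_1(U;\Z/3)$, a normal subgroup of finite index.

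\begin{lem}\label{lem:congruence}
$N_U\cap E_\alpha\subseteq M_U$.
\end{lem}

\begin{proof}
The graph $\Theta_U$ is dual to the preimage of $\alpha$ in the finite cover $U\backslash\HH$ of $S$. An element of $N_U\cap E_\alpha$ lifts to an orientation preserving homeomorphism of this cover that acts trivially on homology with $\Z/3$ coefficients. After an isotopy, this lift preserves the preimage of $\alpha$. By (S3), it preserves each component of the preimage and each of its two sides.
\end{proof}

The next proof follows the classical method of mapping a graph of groups onto a virtually free group. Lemma \ref{lem:congruence} allows us to extend the resulting finite quotients beyond $E_\alpha$.

\begin{prop}\label{prop:separable}
If $G<E_\alpha$ is finitely generated and acts freely on $F$, then $G$ is separable in $\mcg(S;z)$.
\end{prop}

\begin{proof}
Let $g\in\mcg(S;z)-G$. By (S2), we can assume $g\in E_\alpha$.

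\textbf{Choosing a core.} Distinct edges of $F$ have trivial common stabilizer in $\pi_1(S)$, so $\pi_1(S)$ acts faithfully on $F$. The kernel of the action of $E_\alpha$ therefore centralizes $\pi_1(S)$. It is trivial because $\mcg(S;z)$ injects into $\operatorname{Aut}(\pi_1(S))$. Fix a vertex $v$ of $F$. At most one element of $G$ agrees with $g$ at $v$, so there is a vertex $w$ so that no element of $G$ agrees with $g$ at both $v$ and $w$. Let $T$ be a core for $G$ containing $v$, $w$, $gv$, and $gw$.

\textbf{A virtually free quotient.} There are finitely many $G$-orbits of pairs $(e,e')$ of distinct oriented edges of $T$ with a common initial vertex. If $e'=xe$ with $x\in\pi_1(S)$, then $x$ lies outside the cyclic stabilizer of $e$ in $\pi_1(S)$. By (S1), there is a characteristic subgroup $U<\pi_1(S)$ of finite index with $e'\notin Ue$ for a representative of each orbit of pairs. As $G$ normalizes $U$, the map $T\to\Theta_U$ is locally injective.

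Let $M^0$ be the subgroup generated by the stabilizers in $M_U$ of the vertices of $F$. It is normal in $E_\alpha$. By Bass--Serre theory \cite[Section I.5.4]{Ser80}, $M^0\backslash F$ is a tree and $M_U/M^0\cong\pi_1(\Theta_U)$. Hence $E_\alpha/M^0$ is finitely generated and virtually free. The map $T\to M^0\backslash F$ is a locally injective map of trees, so it is injective.

Suppose $g=hm$ with $h\in G$ and $m\in M^0$. Then $v$ and $h^{-1}gv=mv$ are vertices of $T$ with the same image in $M^0\backslash F$, so $gv=hv$. Similarly $gw=hw$, which contradicts our choice of $w$. Thus $g\notin GM^0$. By (S1), there is a normal subgroup $E'<E_\alpha$ of finite index with $M^0<E'$ and $g\notin GE'$.

\textbf{Extending to $\mcg(S;z)$.} Choose a characteristic subgroup $V<\pi_1(S)$ of finite index contained in $U\cap E'$. Let $m\in M_V$. Then $mv=xv$ for some $x\in V$. The element $x^{-1}m$ fixes $v$ and lies in $M_V<M_U$, so it lies in $M^0<E'$. This shows $M_V<E'$.

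If $g=hn$ with $h\in G$ and $n\in N_V$, then $n\in N_V\cap E_\alpha$. Lemma \ref{lem:congruence} gives $n\in M_V<E'$, which is impossible. Therefore $g\notin GN_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separable}]
As in the proof of Theorem \ref{thm:main}, a finitely generated purely pseudo-Anosov $G<E_\alpha$ has a subgroup $G_0$ of finite index that acts freely on the tree of a component of $\alpha$. By Proposition \ref{prop:separable}, $G_0$ is closed in the profinite topology on $\mcg(S;z)$. Since $G$ is a finite union of cosets of $G_0$, it is closed as well.
\end{proof}

\begin{thebibliography}{BBKL20}

\bibitem[BBKL20]{BBKL20}
Mladen Bestvina, Kenneth Bromberg, Autumn~E. Kent, and Christopher~J. Leininger.
\newblock Undistorted purely pseudo-{A}nosov groups.
\newblock {\em J. Reine Angew. Math.}, 760:213--227, 2020.

\bibitem[CB88]{CB88}
Andrew~J. Casson and Steven~A. Bleiler.
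\newblock {\em Automorphisms of surfaces after {N}ielsen and {T}hurston}.
\newblock Cambridge University Press, 1988.

\bibitem[CL]{CL}
Marissa Chesser and Christopher~J. Leininger.
\newblock Purely pseudo-{A}nosov subgroups of the genus two handlebody group.
\newblock arXiv:2304.02570.

\bibitem[DKL14]{DKL14}
Spencer Dowdall, Autumn~E. Kent, and Christopher~J. Leininger.
\newblock Pseudo-{A}nosov subgroups of fibered 3-manifold groups.
\newblock {\em Groups Geom. Dyn.}, 8(4):1247--1282, 2014.

\bibitem[FM02]{FM02}
Benson Farb and Lee Mosher.
\newblock Convex cocompact subgroups of mapping class groups.
\newblock {\em Geom. Topol.}, 6:91--152, 2002.

\bibitem[FM12]{FM12}
Benson Farb and Dan Margalit.
\newblock {\em A primer on mapping class groups}.
\newblock Princeton University Press, 2012.

\bibitem[Fur81]{Fur81}
Harry Furstenberg.
\newblock {\em Recurrence in ergodic theory and combinatorial number theory}.
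\newblock Princeton University Press, 1981.

\bibitem[Hal49]{Hal49}
Marshall Hall, Jr.
\newblock Coset representations in free groups.
\newblock {\em Trans. Amer. Math. Soc.}, 67:421--432, 1949.

\bibitem[Ham]{Ham}
Ursula Hamenst\"adt.
\newblock Word hyperbolic extensions of surface groups.
\newblock arXiv:math/0505244.

\bibitem[HS]{HS}
Mark Hagen and Alessandro Sisto.
\newblock Some examples of separable convex-cocompact subgroups.
\newblock arXiv:2206.11084.

\bibitem[Iva92]{Iva92}
Nikolai~V. Ivanov.
\newblock {\em Subgroups of {T}eichm\"uller modular groups}, volume 115 of {\em Translations of Mathematical Monographs}.
\newblock American Mathematical Society, 1992.

\bibitem[KL08]{KL08}
Autumn~E. Kent and Christopher~J. Leininger.
\newblock Shadows of mapping class groups: capturing convex cocompactness.
\newblock {\em Geom. Funct. Anal.}, 18(4):1270--1325, 2008.

\bibitem[KLS09]{KLS09}
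Autumn~E. Kent, Christopher~J. Leininger, and Saul Schleimer.
\newblock Trees and mapping class groups.
\newblock {\em J. Reine Angew. Math.}, 637:1--21, 2009.

\bibitem[KMT17]{KMT17}
Thomas Koberda, Johanna Mangahas, and Samuel~J. Taylor.
\newblock The geometry of purely loxodromic subgroups of right-angled {A}rtin groups.
\newblock {\em Trans. Amer. Math. Soc.}, 369(11):8179--8208, 2017.

\bibitem[LM07]{LM07}
Christopher~J. Leininger and D.~B. McReynolds.
\newblock Separable subgroups of mapping class groups.
\newblock {\em Topology Appl.}, 154(1):1--10, 2007.

\bibitem[LR23]{LR23}
Christopher~J. Leininger and Jacob Russell.
\newblock Pseudo-{A}nosov subgroups of general fibered 3-manifold groups are convex cocompact.
\newblock {\em Trans. Amer. Math. Soc. Ser. B}, 10, 2023. arXiv:2204.04111.

\bibitem[MP89]{MP89}
John McCarthy and Athanase Papadopoulos.
\newblock Dynamics on {T}hurston's sphere of projective measured foliations.
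\newblock {\em Comment. Math. Helv.}, 64(1):133--166, 1989.

\bibitem[Rei06]{Rei06}
Alan~W. Reid.
\newblock Surface subgroups of mapping class groups.
\newblock In {\em Problems on mapping class groups and related topics}, volume~74 of {\em Proc. Sympos. Pure Math.} American Mathematical Society, 2006.

\bibitem[Rus]{Rus}
Jacob Russell.
\newblock Extensions of multicurve stabilizers are hierarchically hyperbolic.
\newblock arXiv:2107.14116.

\bibitem[Rya]{Rya}
Junmo Ryang.
\newblock Pseudo-{A}nosov subgroups of surface bundles over tori.
\newblock arXiv:2505.07848.

\bibitem[Sco78]{Sco78}
Peter Scott.
\newblock Subgroups of surface groups are almost geometric.
\newblock {\em J. London Math. Soc. (2)}, 17(3):555--565, 1978.

\bibitem[Ser80]{Ser80}
Jean-Pierre Serre.
\newblock {\em Trees}.
\newblock Springer-Verlag, 1980.

\bibitem[Thu79]{Thu79}
William~P. Thurston.
\newblock {\em The geometry and topology of three-manifolds}.
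\newblock Princeton lecture notes, 1979.

\bibitem[Tsh]{Tsh}
Bena Tshishiku.
\newblock Convex-cocompact subgroups of the {G}oeritz group.
\newblock arXiv:2109.06981.

\end{thebibliography}

\end{document}
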